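# The isomorphism and Jordan–Hölder theorems for quantum groups, by taking invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the isomorphism, modularity, butterfly, Schreier and Jordan–Hölder theorems of Chirvasitu, Hoche and Kasprzak, in all of their settings. The modular law and the butterfly lemma are two instances of one identity, obtained by taking invariants under a restriction map. The third isomorphism theorem follows from Fell absorption. The proof also weakens several hypotheses.

## 1. Statement and earlier results

We use the three settings of [CHK]. The field $k$ is algebraically closed. Antipodes $S$ are bijective, and Hopf ideals satisfy $S(I)=I$.

* **(R)** *Linearly reductive quantum groups.* $G$ is given by a cosemisimple Hopf algebra $\mathcal O(G)$. A subgroup is a cosemisimple quotient $\pi_H:\mathcal O(G)\to\mathcal O(H)$, with kernel $I_H$. The operations $\wedge,\vee$ are taken among all Hopf quotients.
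* **(D)** *Algebraic discrete quantum groups.* $G$ is given by a cosemisimple Hopf algebra $kG$. A subgroup is a Hopf subalgebra $kH$.
* **(LC)** *Locally compact quantum groups.* Put $VN(G)=L^\infty(\widehat G)$. A subgroup is a closed quantum subgroup in the sense of Vaes, given by $VN(H)\subset VN(G)$. This includes compact quantum groups with their usual subgroups [DKSS].

Call a subgroup **tame** if it is subnormal in (R), arbitrary in (D), and compact or open in (LC). Say that $L$ *normalizes* $M$ if $M$ is normal in a subgroup containing $L$. Series are finite and run from $G$ to $1$. Two series are *equivalent* if their factors are isomorphic up to order.

**Theorem.** *The following hold in each setting.*

1. **Second isomorphism theorem.** *Let $N\trianglelefteq G$ and $H\le G$. In (LC), assume that $H$ or $N$ is tame. Then $H/(H\wedge N)\cong(N\vee H)/N$ canonically.*
2. **Modular law.** *If $L\le H$, $L$ normalizes $M$, and $H$ is tame, then*
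$$H\wedge(M\vee L)=(H\wedge M)\vee L.$$
*In (LC) it suffices that any one of $H,L,M$ is tame.*
3. **Butterfly lemma.** *Let $A'\trianglelefteq A$ and $B'\trianglelefteq B$ be subgroups of $G$, with $A,A'$ tame. Then each denominator below is normal in its numerator, and*
$$\frac{A'\vee(A\wedge B)}{A'\vee(A\wedge B')}\cong\frac{B'\vee(A\wedge B)}{B'\vee(A'\wedge B)}.$$
4. **Schreier and Jordan–Hölder.** *Two subnormal series, one of which has tame terms, have equivalent refinements. If one composition series has tame terms, then all composition series are equivalent. In (R), the same statements hold for normal series and normal refinements.*
5. **Third isomorphism theorem.** *If $N\le H\le G$ and $N\trianglelefteq G$, then $H/N$ is canonically a subgroup of $G/N$, with homogeneous space $G/H$. If also $H\trianglelefteq G$, then $H/N\trianglelefteq G/N$ and $(G/N)/(H/N)\cong G/H$.*

### Earlier results

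Wang [W] proved a third isomorphism theorem for compact quantum groups. Natale [N] proved isomorphism theorems for Hopf algebras under (co)flatness hypotheses, and parts 3 and 4 in finite dimension.

The most general results I know are those of [CHK]. That paper proves the theorem for compact and discrete quantum groups, part 1 in (R), and part 5 in (LC). Its remaining cases have the following hypotheses.

* In (R), all subgroups in parts 2–4 are normal in $G$.
* In (LC), part 2 assumes $L$ compact or $H$ open.
* In (LC), the subgroups in part 3, and the proper terms of *both* series in part 4, are all compact or all open.

In (LC), [CHK] reduces part 1 to the integrability criterion of [KKS]. A later modular law for idempotent states [KS2] follows the method of [CHK].

### What is new

In [CHK] the modular law is proved in five separate cases, using simple comodules, conditional expectations, and density theorems for products of subalgebras. The butterfly lemma is then deduced from it. Part 5 uses operator-valued weights, a Weyl integration formula and the integrability criterion, which rests on the canonical implementation of actions.

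Here the single identity $(\star)$ gives parts 2 and 3 in every case, including the normality assertions. We need no density theorem for products, no operator-valued weights and no integrability criterion.

The theorem is also stronger. It covers subnormal series in (R). In (LC), one series may mix compact and open terms, and the other is arbitrary. Some hypothesis is necessary: for $G=A=\mathbb R$, $A'=\mathbb Z$, $B=\sqrt2\,\mathbb Z$, $B'=0$, the two quotients in part 3 are $\mathbb T$ and $\mathbb Z$.

No result of [CHK] is assumed. Two short computations from it are reproduced with credit.

## 2. Taking invariants

Let $F(G)$ be $\mathcal O(G)$, $(kG)^*$ or $L^\infty(G)$, according to the setting. Let $F(G/H)$ be the subalgebra fixed by right translation by $H$. In (D), a *Hopf subalgebra* of $F(G)$ means the annihilator of a Hopf ideal. In (LC), it means a Baaj–Vaes subalgebra, equivalently a von Neumann subalgebra that is a locally compact quantum group under the restricted coproduct. In all settings, intersections of Hopf subalgebras are Hopf subalgebras.

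We use three basic facts, justified in §§3–4.

* **(F1)** $F(G/(H\vee K))=F(G/H)\cap F(G/K)$.
* **(F2)** $F(G/H)$ consists of scalars if and only if $H=G$.
* **(F3)** $N\trianglelefteq G$ if and only if $F(G/N)$ is a Hopf subalgebra. It is then the function algebra of the quantum group $G/N$.

**Restriction lemma.** *Let $N\trianglelefteq G$ and $H\le G$.*

* **(a)** *$H\wedge N$ is a normal subgroup of $H$, and $N\vee H$ is a subgroup of $G$.*
* **(b)** *If $A$ is tame in $G$, then $A\wedge H$ is tame in $H$.*
* **(c)** *Suppose $G=N\vee H$. In (LC), suppose also that $N$ is tame, or that $G=N\vee H_0$ for some $H_0\le H$ tame in $G$. Then restriction of functions is a Hopf isomorphism*
$$\rho:F(G/N)\longrightarrow F(H/(H\wedge N))$$
*commuting with right translation by every $K\le H$.*

The lemma is proved in §§3–4. Taking $K$-invariants in (c) and using (F1) gives
$$\rho\big(F(G/(N\vee K))\big)=F\big(H/((H\wedge N)\vee K)\big).\tag{$\star$}$$

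### Proof of parts 1–4

By (a) and (b), a normal or tame subgroup remains so in any intermediate subgroup.

**Part 1.** Apply (c) in $N\vee H$.

**Part 2.** Put $P=M\vee L$ and $D=H\wedge P$. Then $L\le D$ and $P=M\vee D$. By (b), one of $D,L,M$ is tame in $P$, so (c) applies to $M\trianglelefteq P$ and $D\le P$. Take $K=L$ in $(\star)$. The left side consists of scalars, so (F2) gives
$$D=(D\wedge M)\vee L=(H\wedge M)\vee L.$$

**Part 3.** Put $C=A\wedge B$, $K=C\wedge B'$ and $K'=C\wedge A'$. By (a), $K$ and $K'$ are normal in $C$. Hence
$$\mathcal F=F(C/K)\cap F(C/K')$$
is a Hopf subalgebra of $F(C)$.

Since $A'$ is tame in $P=A'\vee C$, identity $(\star)$ shows that restriction carries $F(P/(A'\vee K))$ onto $\mathcal F$. By (F3), $A'\vee K$ is normal in $P$, and the quotient has function algebra $\mathcal F$.

The same argument applies in $P'=B'\vee C$, because $C=A\wedge P'$ is tame in $P'$. So $B'\vee K'$ is normal in $P'$, and this quotient also has function algebra $\mathcal F$.

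**Part 4.** This is the classical deduction. Given series $(G_i)$ and $(H_j)$, set
$$G_{ij}=G_i\vee(G_{i-1}\wedge H_j),\qquad H_{ji}=H_j\vee(H_{j-1}\wedge G_i).$$
As $j$ increases, $G_{ij}$ descends from $G_{i-1}$ to $G_i$, and likewise for $H_{ji}$. By part 3 these are subnormal refinements, and
$$G_{i,j-1}/G_{ij}\cong H_{j,i-1}/H_{ji}.$$
By (F2), trivial factors correspond exactly to repeated terms, which we delete. A composition series has no proper refinement, so Jordan–Hölder follows. In (R), meets and joins of normal subgroups are normal (§3), so normal series yield normal refinements. ∎

## 3. The algebraic settings

We use the following textbook facts. A Hopf algebra $\mathcal A$ is cosemisimple if and only if it has a functional $h$ with $h(1)=1$ and $x_1h(x_2)=h(x)1$. In that case:

* the form $h(xy)$ is nondegenerate;
* $h(\mathcal C\,S\mathcal D)=h((S\mathcal D)\,\mathcal C)=0$ for distinct simple subcoalgebras $\mathcal C,\mathcal D$;
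* every Hopf subalgebra is cosemisimple.

Write $\mathcal B^+=\mathcal B\cap\ker\varepsilon$. For a Hopf map $\pi$, write $\mathcal A^\pi=\{x:x_1\otimes\pi(x_2)=x\otimes1\}$. The next lemma is a known case of Takeuchi's correspondence [T, C]. We give a direct proof.

**Lemma A.**

* **(i)** *If $\pi:\mathcal A\to\bar{\mathcal A}$ is a Hopf surjection and $\bar{\mathcal A}$ is cosemisimple, then $\ker\pi=(\mathcal A^\pi)^+\mathcal A$.*
* **(ii)** *Let $\mathcal B$ be a Hopf subalgebra of a cosemisimple $\mathcal A$, and suppose $\mathcal B^+\mathcal A$ is a Hopf ideal, with quotient map $\pi$. Then $\pi(\mathcal A)$ is cosemisimple and $\mathcal A^\pi=\mathcal B$.*

*Proof.* (i) Since $\pi=\varepsilon(\cdot)1$ on $\mathcal A^\pi$, one inclusion is clear. The map $E(y)=y_1h\pi(y_2)$ sends $\ker\pi$ into $(\mathcal A^\pi)^+$. So for $x\in\ker\pi$ and $a\in\mathcal A$,
$$x_1\,h\pi(x_2Sa)=E(x\,Sa_1)\,a_2\in(\mathcal A^\pi)^+\mathcal A.$$
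By nondegeneracy, choose $a$ so that $h(\,\cdot\,\pi(Sa))$ agrees with $\varepsilon$ on the finitely many elements $\pi(x_2)$. The left side is then $x$.

(ii) Write $\mathcal A=\mathcal B\oplus\mathcal C$ as coalgebras. By orthogonality,
$$\mathcal C=\{a:h(a\mathcal B)=0\}=\{a:h(\mathcal Ba)=0\},$$
so $\mathcal C$ is a $\mathcal B$-bimodule. Hence the functional $e_{\mathcal B}=\varepsilon\oplus0$ kills $\mathcal B^+\mathcal A$ and $\mathcal A\mathcal B^+$. Moreover, $x_1e_{\mathcal B}(x_2)$ is the $\mathcal B$-component of $x$.

For $x\in\mathcal A^\pi$ this expression equals $x$, so $\mathcal A^\pi\subset\mathcal B$. The reverse inclusion is clear. Applying $\pi$ to the same expression gives $e_{\mathcal B}(x)1$, so $e_{\mathcal B}$ induces a normalized integral on $\pi(\mathcal A)$. ∎

In both algebraic settings, Lemma A shows that (F3) is equivalent to the definition of normality by exact sequences. The (co)flatness conditions included in that definition in [CHK] are automatic [C], and we do not use them.

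### Setting (R)

**(F1).** For $x\in\mathcal O(G)$ put $z=\Delta x-x\otimes1$. Since $(\mathrm{id}\otimes\Delta)z=(\Delta\otimes\mathrm{id})z+z\otimes1$, the slices $(\xi\otimes\mathrm{id})z$ form a coideal $J$. The spaces $S^nJ$, $n\in\mathbb Z$, generate a Hopf ideal $I_x$. Now $x$ is $H$-invariant exactly when $I_x\subset I_H$. This proves (F1) for arbitrary Hopf quotients.

**(F2)** follows from Lemma A(i).

**Restriction lemma.** Let $\rho$ be the restriction of $\pi_H$ to $F(G/N)$, and let $\mathcal B$ be its image. Lemma A(i) gives
$$\mathcal O(H\wedge N)=\mathcal O(H)/\pi_H(I_N)=\mathcal O(H)/\mathcal B^+\mathcal O(H).$$
By Lemma A(ii), this is cosemisimple and $F(H/(H\wedge N))=\mathcal B$. Thus $H\wedge N\trianglelefteq H$.

Put $P=N\vee H$, and let $E_H,E_N$ be the averaging maps from Lemma A(i). Since $F(G/N)$ is a subcoalgebra, $E_H$ preserves it. So $E_HE_N$ maps into $F(G/H)\cap F(G/N)=F(G/P)$. The functional $\phi=(h_H\pi_H\otimes h_N\pi_N)\Delta$ factors through $\mathcal O(P)$, and
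$$\pi_P(x_1)\phi(x_2)=\pi_P(E_HE_Nx)=\phi(x)1.$$
Hence $\mathcal O(P)$ is cosemisimple. This proves (a). Part (b) follows by applying (a) along a subnormal chain.

For (c), $\rho$ is clearly equivariant. Its kernel generates a Hopf ideal of $\mathcal O(G)$ contained in $I_N\cap I_H$. That ideal is zero because $N\vee H=G$. ∎

**Normal meets and joins.** Let $M,N\trianglelefteq G$. Then $M\vee N$ is normal by (F1) and (F3). By Lemma A(i), $I_M+I_N=\mathcal B^+\mathcal O(G)$, where $\mathcal B$ is generated by $F(G/M)$ and $F(G/N)$. So $M\wedge N$ is normal by Lemma A(ii).

### Setting (D)

Here
$$F(G/H)=\{f:f(xa)=f(x)\varepsilon(a)\text{ for }x\in kG,\ a\in kH\},$$
so (F1) is immediate. The functional $e_{kH}$ lies in $F(G/H)$ and is not a multiple of $\varepsilon$ unless $H=G$. This gives (F2).

**Restriction lemma.** We follow [N]. Let $\pi:kG\to k(G/N)$ be the quotient map. By Lemma A(ii), $\pi(kH)$ is cosemisimple and $(kH)^\pi=kH\cap kN$. By Lemma A(i), $H\wedge N$ is normal in $H$ and
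$$k(H/(H\wedge N))\cong\pi(kH).$$
If $G=N\vee H$, then $\pi(kH)=k(G/N)$, since $\pi$ sends $kN$ to scalars. The isomorphism is right $kH$-linear, so its transpose proves (c). Part (b) is vacuous. ∎

### Part 5 in (R) and (D)

For $N\le H$ we have just found a surjection $\mathcal O(G/N)\to\mathcal O(H/N)$ and an injection $k(H/N)\to k(G/N)$, respectively. Thus $H/N\le G/N$. The invariants of $H/N$ in $F(G/N)$ are its $H$-invariants, namely $F(G/H)$. The rest follows from (F3). ∎

## 4. The locally compact setting

Homomorphisms of von Neumann algebras are unital, $*$-preserving and $\sigma$-weakly continuous.

### Background

We use the following foundations, together with the basic theory of [KV].

**Morphisms [MRW].** A morphism $X\to Y$ is a unitary bicharacter $V\in VN(Y)\bar\otimes L^\infty(X)$. The identity of $X$ is the regular representation $W^X$, and the dual morphism is the flip of $V^*$. Right translation on $L^\infty(Y)$ is $\alpha_V(y)=V(y\otimes1)V^*$. Composition with $U:Y\to Z$ is determined by
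$$(\mathrm{id}\otimes\alpha_V)U=U_{12}(U\circ V)_{13}.\tag{1}$$
Left translation is an injective homomorphism $\beta_V$ with $(\mathrm{id}\otimes\beta_V)U=(U\circ V)_{12}U_{13}$. An inclusion $H\le G$ has bicharacter $W^H$, and we write $\alpha_H$ for its right translation. A quotient $G\to Q$ has bicharacter $W^Q$.

**Legs [KKS, §4].** The *left* and *right legs* of $V$ are the $\sigma$-weak closures of its slices in $VN(Y)$ and $L^\infty(X)$. They are Hopf subalgebras. Both legs of $W^X$ are the full algebras.

**Coduality [KS1, Theorem 3.9].** Taking relative commutants gives mutually inverse bijections between the left coideal von Neumann subalgebras of $L^\infty(G)$ and of $VN(G)$. Since $F(G/H)=L^\infty(G)\cap VN(H)'$, we obtain (F1) and (F2). Fact (F3) is the standard description of normality [VV, Theorem 2.11; KaKS, §1].

**Compact and open subgroups.** Subgroups and quotients of compact quantum groups are compact. A quantum group $H$ is open in $G$ if there is a coproduct-preserving surjective homomorphism $\pi:L^\infty(G)\to L^\infty(H)$. It is then a closed subgroup, with $W^H=(\mathrm{id}\otimes\pi)W^G$ [KaKS, Theorem 3.6]. A closed subgroup $H$ is open exactly when there is a $\sigma$-weakly continuous conditional expectation $T:VN(G)\to VN(H)$ with
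$$(T\otimes\mathrm{id})\widehat\Delta=\widehat\Delta T=(\mathrm{id}\otimes T)\widehat\Delta\tag{2}$$
[KK, Theorem 6.1]. If $N\trianglelefteq G$ is open, then $G/N$ is discrete. If it is compact, then $\widehat{G/N}$ is open in $\widehat G$ [KaKS, §7].

### Recognizing isomorphisms

**Lemma B.** *Let $V:X\to Y$ have both legs full. Suppose that either*

* *$V=(\mathrm{id}\otimes\rho)W^Y$ for a homomorphism $\rho:L^\infty(Y)\to L^\infty(X)$, or*
* *$V=(\gamma\otimes\mathrm{id})W^X$ for a homomorphism $\gamma:VN(X)\to VN(Y)$.*

*Then $V$ is an isomorphism. In particular, $\rho$ exists and is a Hopf isomorphism.*

*Proof.* By duality it suffices to treat the first case. The map $\rho$ is onto because the right leg is full. Also
$$\Delta_X\rho=(\rho\otimes\rho)\Delta_Y=(\rho\otimes\mathrm{id})\alpha_V,$$
since each of these maps, applied to the second factor of $W^Y$, gives $V_{12}V_{13}$.

Write $\ker\rho=qL^\infty(Y)$ with $q$ a central projection. Then $(\rho\otimes\mathrm{id})\alpha_V(q)=0$, that is,
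$$((1-q)\otimes1)\,V\,(q\otimes1)=0.$$
Slicing gives $(1-q)VN(Y)q=0$. Since $VN(Y)$ is self-adjoint, $q\in L^\infty(Y)\cap VN(Y)'=\mathbb C$. As $\rho$ is unital, $q=0$. ∎

The last step is a variant of [KV, Lemma 6.4].

### Proof of the restriction lemma

The computations for (a) and (b) are those of [CHK]. Put $Q=G/N$, and let $V$ be the composite $H\to G\to Q$. By (1),
$$(\mathrm{id}\otimes\alpha_H)W^Q=W^Q_{12}V_{13}=(\mathrm{id}\otimes\alpha_V)W^Q.\tag{3}$$
In particular, $\alpha_V$ is the restriction of $\alpha_H$ to $L^\infty(Q)$.

**(a)** Equation (3) and $(\mathrm{id}\otimes\Delta_H)V=V_{12}V_{13}$ give
$$W^{Q*}_{12}W^H_{23}W^Q_{12}=V_{13}W^H_{23}=V_{12}^*W^H_{23}V_{12}.$$
Slice the third factor. For every $y\in VN(H)$ we obtain, in $VN(Q)\bar\otimes VN(H)$,
$$W^{Q*}(1\otimes y)W^Q=V^*(1\otimes y)V.$$
So $y$ commutes with the right leg of $V$ exactly when it commutes with $F(G/N)$, that is, when $y\in VN(N)$. By coduality, the right leg of $V$ is $F(H/(H\wedge N))$. A leg is a Hopf subalgebra, so $H\wedge N\trianglelefteq H$. Joins are always subgroups in (LC).

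**(b)** If $A$ is compact, so is $A\wedge H$. If $A$ is open, let $T$ be its expectation. For $y\in VN(H)$ and $\omega\in VN(G)_*$, equation (2) gives
$$T\big((\omega\otimes\mathrm{id})\widehat\Delta y\big)=(\omega T\otimes\mathrm{id})\widehat\Delta y\in VN(H).$$
Such slices span a $\sigma$-weakly dense subspace of $VN(H)$. So $T$ restricts to an expectation of $VN(H)$ onto $VN(A\wedge H)$ satisfying (2).

**(c)** Put $X=H/(H\wedge N)$. By (a), $V$ is a morphism $X\to Q$ with full right leg. By (3), the commutant of its left leg in $L^\infty(Q)$ is
$$F(G/N)\cap F(G/H)=\mathbb C.$$
So the left leg is full too. We check that Lemma B applies in each case.

* *$H$ open.* Restrict $L^\infty(G)\to L^\infty(H)$ to $L^\infty(Q)$ to obtain $\rho$.
* *$H$ compact.* Then $X$ is compact. By Peter–Weyl, every unitary representation of $X$ comes from a homomorphism defined on $VN(X)$. So $\gamma$ exists.
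* *$N$ open.* Then $\widehat Q$ is compact, and the previous argument applies to the dual morphism.
* *$N$ compact.* Then $\widehat Q$ is open in $\widehat G$. The map $VN(G)\to VN(Q)$ sends $W^H$ to $V$. Its restriction to $VN(H)$ is therefore onto, since the left leg is full. Thus $\widehat Q$ is open, hence closed, in $\widehat H$. This says that $\rho$ exists.

Finally, suppose $G=N\vee H_0$ with $H_0\le H$ tame. By the cases above, the morphism $V^0:H_0\to Q$ equals $(\mathrm{id}\otimes\rho_0)W^Q$ for some $\rho_0$. Let $\beta$ be left translation by $H_0$ on $L^\infty(H)$, and put $\theta=(\rho_0\otimes\mathrm{id})\alpha_V$. Then
$$(\mathrm{id}\otimes\theta)W^Q=V^0_{12}V_{13}=(\mathrm{id}\otimes\beta)V.$$
So $\theta$ maps into the range of $\beta$, and we may take $\rho=\beta^{-1}\theta$.

In every case Lemma B gives a Hopf isomorphism $\rho$ with $V=(\mathrm{id}\otimes\rho)W^Q$. For $K\le H$, let $U$ be the composite $K\to Q$. By (1), both $\alpha_K\rho$ and $(\rho\otimes\mathrm{id})\alpha_K$, applied to the second factor of $W^Q$, give $V_{12}U_{13}$. Hence $\rho$ is $K$-equivariant. ∎

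Fullness of the legs did not use tameness. So $H/(H\wedge N)\to(N\vee H)/N$ always has trivial kernel and dense image. This is the unconditional form of the second isomorphism theorem in [CHK].

## 5. The third isomorphism theorem in (LC)

Classically, a measurable cross-section gives an $H$-equivariant map $G\to H$, which descends to $G/N\to H/N$. We construct a substitute after amplification, and again take invariants.

Put $X=H/N$ and $Q=G/N$. By the proof of (a), the composite $H\to Q$ is a morphism $V:X\to Q$. We must show that $V=(\gamma\otimes\mathrm{id})W^X$ for an injective homomorphism $\gamma:VN(X)\to VN(Q)$.

The algebra $VN(H)$ acts faithfully on both $L^2(G)$ and $L^2(H)$. Two faithful normal representations of a von Neumann algebra become unitarily equivalent after a sufficiently large amplification. So, as $VN(H)$-modules, we may identify
$$\mathcal K=L^2(G)\otimes\ell^2(I)=L^2(H)\otimes\ell^2(I).$$
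Both $VN(G)$ and $L^\infty(H)$ now act on $\mathcal K$. Define a homomorphism
$$s:L^\infty(H)\to B(\mathcal K)\bar\otimes L^\infty(G),\qquad s(x)=W^G(x\otimes1)W^{G*}.$$
For $K\le H$, equation (1) gives
$$(\mathrm{id}\otimes\alpha_K)s(x)=W^G_{12}W^K_{13}\,(x\otimes1\otimes1)\,W^{K*}_{13}W^{G*}_{12}=(s\otimes\mathrm{id})\alpha_K(x).\tag{4}$$
Taking $K=N$ shows that $s$ maps $L^\infty(X)$ into $B(\mathcal K)\bar\otimes L^\infty(Q)$. We therefore have a unitary
$$u=(\mathrm{id}\otimes s)W^X\in B(L^2(X)\otimes\mathcal K)\bar\otimes L^\infty(Q).$$
Let $U$ be the amplification of $W^X$ to $L^2(X)\otimes\mathcal K$. Taking $K=H$ in (4) and using (3) gives $V_{23}u_{12}V_{23}^*=u_{12}U_{13}$. Equivalently,
$$u_{12}^*V_{23}u_{12}=U_{13}V_{23}.$$

Fell absorption says that the tensor product, in either order, of the regular representation with any unitary representation is a multiple of the regular representation. One order is the identity $V_{13}W^X_{23}=V_{12}^*W^X_{23}V_{12}$, and the other follows by taking contragredients.

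Thus a multiple of $V$ is unitarily equivalent to a multiple of $W^X$. Consequently
$$(\mathrm{id}\otimes\omega)W^X\longmapsto(\mathrm{id}\otimes\omega)V$$
extends to the required injective homomorphism $\gamma$, and $H/N\le G/N$.

By (3), the invariants of $H/N$ in $L^\infty(Q)$ are $F(G/N)\cap F(G/H)=F(G/H)$. If $H\trianglelefteq G$, this is a Hopf subalgebra. Then (F3) gives $H/N\trianglelefteq G/N$, with quotient $G/H$. This completes the proof of the theorem. ∎
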